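# A short proof of the Tracy–Widom law for heterogeneous Gram matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Yang proved that the largest non-outlier eigenvalues of a signal-plus-noise matrix with a general variance profile obey the Tracy–Widom law, under a tail condition that is also necessary. We give a short proof of this theorem. It uses no Dyson Brownian motion, free convolution or eigenvalue rigidity, and the only probabilistic results it quotes about random matrices concern the GOE. We conjugate the model into a normal form at its spectral edge and join it to the GOE by an explicit path. A Lindeberg argument based on sign symmetry then treats general entries. The proof also removes the entrywise lower bound on the variances assumed in the original theorem.

## I. Introduction

A basic problem in signal processing is to decide how many signals are present in a $p\times n$ data matrix
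$$Y=R+X,$$
where the signal $R$ has fixed rank $r$ and the noise $X$ has independent centered entries. When $p$ and $n$ are comparable, one can test the value of $r$ with ratios of gaps between the leading eigenvalues of $YY^\top$ [22]. These ratios do not depend on the location or scale of the spectrum, which is useful when the noise variances are unknown and unequal. To calibrate the test, one needs the joint limit law of the eigenvalues that follow the $r$ outliers.

### A. Tracy–Widom law for random Gram matrices

That limit law was found by Ding and Yang [9].

**Theorem I.1** (Informal version of Theorem III.2). *For a regular variance profile and sufficiently strong signals, the rescaled eigenvalues $\lambda_{r+1},\dots,\lambda_{r+k}$ of $YY^\top$ have the same joint limit as the $k$ largest eigenvalues of the Gaussian orthogonal ensemble (GOE).*

The proof in [9] starts from the local law for Gram matrices [2]. It adapts the analysis of Dyson Brownian motion by Landon and Yau [17] to singular values, using a companion paper [10] on the rectangular free convolution. It then invokes the comparison arguments of [8], [21] for heavy-tailed entries. The related result for Wigner-type matrices in [3] also rests on Dyson Brownian motion. More recently, Bourgade and Huang [5] characterized the Airy point process by loop equations. This gives another route to edge universality, which requires their uniqueness theorem and estimates for the model at hand. We use none of these probabilistic results.

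### B. Relation to earlier methods

The closest precedent is the Green function flow of Lee and Schnelli [18], [19]; see also [13]. Ding and Yang mention this method, but expect it to be much harder in their setting. Schnelli and Xu [25] interpolated the variances of generalized Wigner matrices, whose profiles are doubly stochastic, using the spectral gap of the profile and iterated expansions. They also suggested that general profiles should be accessible. Our contribution to this line of work is a choice of coordinates and of a path for which the required cancellation is a consequence of two normalizations.

Several ingredients are borrowed.

- The operator $F$, its Perron vector, and the argument bounding the solution of the Dyson equation come from [1].
- Keeping that solution fixed along a flow is the idea of the method of characteristics, as in [15].
- The gain for observables orthogonal to an unstable direction is known from eigenstate thermalization [6], [11].
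- Lemma B.2 is a recursive moment estimate in the style of [14], [20].
- Interpolation by mixtures of laws is used in [16], and column-wise comparison in [23].
- The sticking of eigenvalues under finite rank perturbations appears in [4].
- The necessity argument is that of [8], [21].

We prove what we need from each.

Section II lists the assumptions, Section III states the theorem, and Section IV describes the proof. The details are in Appendices A–C.

## II. Model assumptions and examples

Let $X=(x_{ij})$ with $x_{ij}=\sqrt{s_{ij}}\,\xi_{ij}$. The $\xi_{ij}$ are independent copies of a real random variable $\xi$ with mean zero and variance one, whose law does not depend on $n$. Write $S=(s_{ij})$, and let $S_i$ be its $i$-th row.

**Assumption II.1.** There are constants $\tau,s_*>0$ and $L_1,L_2\in\mathbb N$ for which the following hold.

- **(A1)** $\tau\le p/n\le1$.
- **(A2)** $0\le s_{ij}\le s_*/n$.
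- **(A3)** All entries of $(SS^\top)^{L_1}$ and $(S^\top S)^{L_2}$ are at least $\tau/n$.
- **(A4)** There is a fixed continuous decreasing function $\Gamma:(0,1]\to(0,\infty)$ with $\Gamma(0+)=\infty$ such that, for all $i,j$ and $\epsilon\in(0,1]$,
$$\frac1p\sum_l\frac1{\epsilon+n\|S_i-S_l\|_2^2}\ge\Gamma(\epsilon),\qquad \frac1n\sum_l\frac1{\epsilon+n\|(S^\top)_j-(S^\top)_l\|_2^2}\ge\Gamma(\epsilon).$$

Singular values are denoted by $\sigma_1\ge\sigma_2\ge\cdots$. The right spectral edge $\lambda_+$ is defined in Lemma III.1.

**Assumption II.2.** The matrix $R$ is deterministic and has fixed rank $r$. If $r\ge1$, then $\sigma_r(R)\ge(2+\tau)\sqrt{\lambda_+}$.

**Remark II.3.** The hypotheses of [9] imply these. That paper assumes in addition that $s_{ij}\ge n^{-4/3+\epsilon_*}$. It also requires $\sigma_r(R)>(4+\tau)\sqrt{\mathfrak M}$, where $\mathfrak M$ is the largest row or column sum of $S$. Since $\lambda_+\le4\mathfrak M$, this gives Assumption II.2 with $\tau/2$ in place of $\tau$.

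**Example II.4.** Divide the rows and the columns into two nearly equal groups each. Set $s_{ij}=1/n$ on three of the four blocks and $s_{ij}=0$ on the fourth. This profile satisfies Assumption II.1, but not the lower bound in [9].

Throughout, $N=p+n$. The constants $c,C>0$ do not depend on $n$, and $a\asymp b$ means $cb\le a\le Cb$. Products and powers of vectors are entrywise, and $A\cdot B=\sum_aA_aB_a$ with no complex conjugation.

## III. Main results

We first recall the deterministic facts that define the centering and the scale. Put
$$\mathcal H(X)=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix},\qquad \mathbf S=\mathcal H(S).$$

**Lemma III.1** ([2], Proposition 2.1, Theorem 2.3 and Section 3). *Under Assumption II.1, there are unique symmetric probability measures $\varrho_1,\dots,\varrho_N$ on $[-2\sqrt{\mathfrak M},2\sqrt{\mathfrak M}]$ whose transforms $m_a(z)=\int(z-x)^{-1}\varrho_a(dx)$ satisfy*
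$$1/m(z)=z-\mathbf Sm(z),\qquad \operatorname{Im}z>0.\tag{3.1}$$
*The image of $p^{-1}\sum_{i\le p}\varrho_i$ under $x\mapsto x^2$ has a density $\rho$ on $(0,\infty)$. If $\lambda_+$ is the right endpoint of its support, then for some $\varpi>0$,*
$$\rho(\lambda_+-x)=\pi^{-1}\varpi\sqrt x+O(x),\qquad x\downarrow0.\tag{3.2}$$

Eliminating the last $n$ coordinates from (3.1) gives the vector Dyson equation of [9] for the functions $-m_i(\sqrt z)/\sqrt z$, $i\le p$. Thus $\rho$, $\lambda_+$ and $\varpi$ are the same as there. We use (3.2) only at fixed $n$.

A GOE matrix of size $d$ is a real symmetric matrix with independent centered Gaussian entries of variance $(1+\delta_{ab})/d$ on and above the diagonal. Let $\mu_1^{\rm GOE}\ge\mu_2^{\rm GOE}\ge\cdots$ be its eigenvalues.

**Theorem III.2.** *Let Assumptions II.1 and II.2 hold, and let $\lambda_1\ge\cdots\ge\lambda_p$ be the eigenvalues of $YY^\top$. If*
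$$\lim_{y\to\infty}y^4\,\mathbb P(|\xi|\ge y)=0,\tag{3.3}$$
*then for every fixed $k$ and all $x_1,\dots,x_k\in\mathbb R$,*
$$\lim_{n\to\infty}\mathbb P\big((\varpi p)^{2/3}(\lambda_{r+i}-\lambda_+)\le x_i,\ i\le k\big)=\lim_{d\to\infty}\mathbb P\big(d^{2/3}(\mu_i^{\rm GOE}-2)\le x_i,\ i\le k\big).\tag{3.4}$$
*For $k=1$ the limit is the type-1 Tracy–Widom distribution function. Conversely, if $r=0$ and (3.3) fails, then $\limsup_n\mathbb P(\lambda_1>x)>0$ for every fixed $x>0$.*

We quote two classical facts about a GOE matrix $H^{\rm GOE}$ of size $N$.

**(G1)** ([24], [26].) The vector $(N^{2/3}(\mu_i^{\rm GOE}-2))_{i\le k}$ converges in law. The marginals of the limit have no atoms, and the first is the type-1 Tracy–Widom law.

**(G2)** ([12], Theorem 2.1.) Let $m_{sc}$ be the Stieltjes transform of the semicircle law, so that $m_{sc}(z)=-1+O(|z-2|^{1/2})$. Uniformly for $|z|\le3$ and $\eta=\operatorname{Im}z\ge N^{-3/4}$,
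$$\max_{a,b}\big|(H^{\rm GOE}-z)^{-1}_{ab}-m_{sc}(z)\delta_{ab}\big|\prec\sqrt{\frac{\operatorname{Im}m_{sc}(z)}{N\eta}}+\frac1{N\eta}.$$

An event holds *with high probability* if its complement has probability $O(N^{-C})$ for every $C$. We write $Z\prec\alpha$ or $Z=O_\prec(\alpha)$ if, for every $\delta>0$, $|Z|\le N^\delta\alpha$ with high probability. These estimates are uniform in all indices and parameters.

## IV. Proof strategy

The Gaussian part of the proof takes place in the following class of models.

**Definition IV.1.** A *critical profile* consists of a symmetric $N\times N$ matrix $F$ and vectors $f,w$ with entries in $[c,C]$ such that, for a fixed $L$,
$$0\le F_{ab}\le C/N,\qquad[(I+F)^L]_{ab}\ge c/N,\qquad Ff=f,$$
and
$$\sum_af_a^3=N,\qquad\sum_af_aw_a=N.\tag{4.1}$$
Let $H=(h_{ab})$ be symmetric, with independent centered Gaussian entries of variance $(1+\delta_{ab})F_{ab}$ for $a\le b$. Identifying $w$ with a diagonal matrix, set
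$$D=\operatorname{diag}(\mathbf 1+F\mathbf 1),\qquad K=w^{-1/2}(D-H)w^{-1/2},\qquad G(z)=(D-zw-H)^{-1}.$$

The flat profile, $F_{ab}=1/N$ and $f=w=\mathbf 1$, gives $K=2-H^{\rm GOE}$.

An *edge observable* is a function of a symmetric $N\times N$ matrix of the form
$$\mathcal O(K)=\Phi(\mathcal X_1,\dots,\mathcal X_k),\qquad\mathcal X_l=\operatorname{Tr}\phi_l(N^{2/3}K).$$
Here $\Phi$ and the $\phi_l$ are fixed smooth real functions, $\Phi$ and each of its derivatives are bounded, and each $\phi_l'$ has compact support. Fix
$$\varepsilon=\tfrac1{100},\qquad\Psi=N^{-1/3+2\varepsilon},\qquad\mathcal D=\{z:\ |z|\le N^{-2/3+\varepsilon},\ |\operatorname{Im}z|\ge N^{-2/3-\varepsilon}\}.$$

**Theorem IV.2.** *The following hold for every critical profile.*

1. *For each $z\in\mathcal D$, we have $\max_{a,b}|G_{ab}(z)-\delta_{ab}|\le\Psi$ with high probability, uniformly in $z$.*
2. *For every edge observable, $\mathbb E\mathcal O(K)-\mathbb E\mathcal O(2-H^{\rm GOE})=O(N^{-1/11})$.*

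The proof of Theorem III.2 has three steps.

**Step 1: Gaussian noise.** A diagonal conjugation turns the Gram model into a critical profile (Lemma A.2). We join this profile to the flat one through critical profiles. Part 1 of Theorem IV.2 propagates from the GOE by continuity along the path. For part 2, the relation $Ff=f$ gives $f^\top\dot Ff=0$, which makes the leading terms in the derivative of $\mathbb E\mathcal O(K)$ small. One term remains, corresponding to a change of scale, and it vanishes by (4.1).

**Step 2: General noise.** We multiply the observable by a smooth cutoff, on whose support all the derivative bounds we need are deterministic. No local law for non-Gaussian matrices is then required. The product is even in each column of $X$, so third moments contribute only in pairs.

**Step 3: The signal.** Just outside the spectrum, adding $R$ changes the resolvent by $O(N^{1/2})$ in norm. This is negligible compared with the largest eigenvalues of that resolvent.

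We record one formula used in both Steps 1 and 2. Apply the Helffer–Sjöstrand formula [7, Chapter 8] to a compactly supported almost analytic extension of $\phi_l'$, and rescale. This gives a complex measure $\vartheta_l$ supported in $|z|\le CN^{-2/3}$ such that, for real $x$ and every $j\ge0$,
$$N^{2/3}\phi_l'(N^{2/3}x)=\int\frac{\vartheta_l(dz)}{x-z},\qquad\int\frac{|\vartheta_l|(dz)}{|N^{2/3}\operatorname{Im}z|^j}\le C_j,\qquad\int\vartheta_l(dz)=\int z\,\vartheta_l(dz)=0.\tag{4.2}$$
The last two identities follow by expanding the first as $x\to\infty$.

## Appendix A. Proof of Theorem III.2

In this appendix we assume Theorem IV.2, which is proved independently in Appendices B and C.

### A. Reduction to a critical profile

**Lemma A.1.** *Let $K$ be a random symmetric $N\times N$ matrix with $\mathbb E\mathcal O(K)-\mathbb E\mathcal O(2-H^{\rm GOE})\to0$ for every edge observable. Then the $k$ smallest eigenvalues $y_1\le\dots\le y_k$ of $N^{2/3}K$ have the same joint limit as $(N^{2/3}(2-\mu_i^{\rm GOE}))_{i\le k}$.*

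*Proof.* Fix $x_1,\dots,x_k$ and $\delta>0$. Choose $\mathbf 1_{(-\infty,x_i]}\le\phi_i\le\mathbf 1_{(-\infty,x_i+\delta)}$. Take $\Phi=\prod_i\Phi_i(\mathcal X_i)$, where $\Phi_i$ decreases from $1$ on $(-\infty,i-1]$ to $0$ on $[i,\infty)$. Then
$$\mathbf 1(y_i\ge x_i+\delta,\ i\le k)\le\mathcal O(K)\le\mathbf 1(y_i>x_i,\ i\le k).$$
Apply this to both matrices, use (G1), and let $\delta\downarrow0$. ∎

Put $E_+=\sqrt{\lambda_+}$, and let $X^G$ be the noise matrix with standard Gaussian $\xi$.

**Lemma A.2.** *The limit $m=\lim_{E\downarrow E_+}m(E)$ exists, and $m_a\asymp1$, $E_+\asymp1$. Define*
$$M=\operatorname{diag}(m),\qquad\beta=\frac{N^{2/3}}{2E_+(\varpi p)^{2/3}},\qquad K(X)=\beta^{-1}\big(E_+-\mathcal H(X)\big).$$
*Then $\beta\asymp1$, and $F=M\mathbf SM$ and $w=\beta m$ form a critical profile with a suitable $f$. With $H=M^{1/2}\mathcal H(X^G)M^{1/2}$, its matrices are*
$$K=K(X^G),\qquad G(z)=M^{-1/2}\big(E_+-\beta z-\mathcal H(X^G)\big)^{-1}M^{-1/2}.\tag{A.1}$$

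*Proof.* Multiply (3.1) by $m(z)$ and sum over each of the two blocks. Subtracting gives
$$\sum_{a\le p}m_a(z)-\sum_{a>p}m_a(z)=\frac{p-n}z.$$
Hence $\sum_a\varrho_a$ has density $2px\rho(x^2)$ on $(0,\infty)$, and every $\varrho_a$ is supported in $[-E_+,E_+]$.

By (A2) and (A3), $\tau/n\le[(SS^\top)^{L_1}]_{ii}\le(C/n)\sum_js_{ij}$, and likewise for columns. Thus
$$(\mathbf S\mathbf 1)_a\ge c.\tag{A.2}$$
Expanding (3.1) at infinity shows that $(\mathbf S\mathbf 1)_a$ is the second moment of $\varrho_a$. Therefore $E_+\asymp1$.

*Bounds on $m$.* For $E>E_+$, the vectors $m(E)$ and $u=-m'(E)/m(E)$ are positive, and $m(E)\ge1/E$ by (3.1). Let $F(E)_{ab}=m_a(E)\mathbf S_{ab}m_b(E)$. Differentiating (3.1) gives $u=m(E)+F(E)u$. So the symmetric nonnegative matrix $F(E)$ has norm at most one. From
$$Em(E)=\mathbf 1+F(E)\mathbf 1\tag{A.3}$$
we obtain $\|m(E)\|_2\le C\sqrt N$. Subtracting two coordinates $i,l\le p$ of (3.1) now yields
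$$m_l(E)^{-2}\le C\big(m_i(E)^{-2}+n\|S_i-S_l\|_2^2\big).$$
If $m_i(E)\ge1$, then (A4) gives $\Gamma(m_i(E)^{-2})\le Cp^{-1}\sum_lm_l(E)^2\le C$. Hence $m_i(E)\le C$, and the same argument applies to columns. The limit $m$ exists by monotonicity, and $m_a\asymp1$.

It follows that $F_{ab}\asymp\mathbf S_{ab}$. By (A3) and (A.2), all entries of $\mathbf S^{2L_1}+\mathbf S^{2L_2}+\mathbf S^{2L_1+1}$ are at least $c/N$. This proves the two entrywise conditions on $F$ in Definition IV.1.

*The Perron vector.* Fix $n$ and let $\kappa\downarrow0$. By (3.2), the density of $\sum_a\varrho_a$ at $E_+-y$ is $\pi^{-1}s\sqrt y+O(y)$, where $s=p\varpi(2E_+)^{3/2}$. Since $\int_0^\infty\frac{\kappa\,dy}{\pi\sqrt y(y+\kappa)}=\sqrt\kappa$, the nonnegative vector $h=\mathbf 1-m(E_++\kappa)/m$ satisfies
$$m\cdot h=(s+o(1))\sqrt\kappa.$$
Equation (3.1) at $E_+$ and at $E_++\kappa$ gives
$$(I-F)h=\kappa m(\mathbf 1-h)-h\,(Fh).\tag{A.4}$$
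Along a subsequence, $h/\sqrt\kappa$ converges to a vector $\tilde f\ge0$ with $m\cdot\tilde f=s$. By (A.4), $F\tilde f=\tilde f$. Pairing (A.4) with $\tilde f$ and dividing by $\kappa$ gives $\sum_a\tilde f_a^3=s$.

The identities $\tilde f=F\tilde f=2^{-L}(I+F)^L\tilde f$ show that every entry of $\tilde f$ is comparable to the average entry, uniformly in $n$. So $f=(N/s)^{1/3}\tilde f$ has entries of order one. Since $\beta=(N/s)^{2/3}$, both normalizations (4.1) hold, and the second gives $\beta\asymp1$. Finally, (A.3) gives $D=E_+M$, which implies (A.1). ∎

### B. Comparison with Gaussian noise

Set $\kappa=N^{-2/3}\log N$ and $E=E_++\kappa$. For a matrix $X$ with $\|X\|<E$, define
$$W=(E-\mathcal H(X))^{-1}.$$
Fix a deterministic unit vector $u_0\in\mathbb R^N$ supported on the first $p$ coordinates. Let $\mathcal V$ be the list $u_0,e_1,\dots,e_N$, and write $W_{uv}=u^\top Wv$. With $q=200$, put
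$$Q(X)=\sum_{u,v\in\mathcal V}(W_{uv}-M_{uv})^q+\sum_{u\in\mathcal V}\big(N^{-1/2}\|Wu\|^2\big)^q,$$
and put $Q=\infty$ if $\|X\|\ge E$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty]$. Given an edge observable, define
$$\mathcal F(X)=\mathcal O(K(X))\,\chi(Q(X)).$$

This function is smooth, because $Q\to\infty$ as $\|X\|\uparrow E$. It is also **even in each column of $X$**. Indeed, negating a column conjugates $\mathcal H(X)$ by a diagonal sign matrix, which commutes with $M$ and maps each $u\in\mathcal V$ to $\pm u$.

**Lemma A.3.** *$Q(X^G)\to0$ in probability.*

*Proof.* By Theorem IV.2(2) and Lemmas A.1 and A.2, $\|X^G\|\le E_++\kappa/2$ with probability $1-o(1)$. In that case $\|W\|\le2/\kappa$.

Let $W'=(E+\mathrm i\kappa-\mathcal H(X^G))^{-1}$. Theorem IV.2(1) at $z=-(1+\mathrm i)\kappa/\beta$ gives, with high probability,
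$$|W'_{ab}-M_{ab}|\le C\Psi,\qquad\|W'e_a\|^2=|\operatorname{Im}W'_{aa}|/\kappa\le C\Psi/\kappa.$$
The identity $W=W'+\mathrm i\kappa WW'$ gives $\|We_a\|\le3\|W'e_a\|$ and $|W_{ab}-W'_{ab}|\le\kappa\|We_a\|\|W'e_b\|$. Hence the event
$$\mathcal E=\Big\{\|X^G\|<E,\ \ \max_{a,b}|W_{ab}-M_{ab}|\le C\Psi,\ \ \max_a\|We_a\|^2\le N^{2/5}\Big\}$$
has probability $1-o(1)$. On $\mathcal E$, the terms of $Q$ that do not involve $u_0$ sum to $o(1)$.

Both $\mathcal E$ and the law of $\mathcal H(X^G)$ are invariant under conjugation by diagonal sign matrices. Average over independent uniform signs, using Khintchine's inequality for the last bound below. This gives
$$\mathbb E\mathbf 1_{\mathcal E}\|Wu_0\|^2\le N^{2/5},\qquad\mathbb E\mathbf 1_{\mathcal E}|(W-M)_{u_0u_0}|^2\le C\Psi^2,\qquad\mathbb E\mathbf 1_{\mathcal E}|(W-M)_{u_0e_a}|^q\le C\Psi^q.$$
Markov's inequality handles the remaining terms. ∎

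The next estimate is deterministic.

**Lemma A.4.** *There are $c_0>0$ and functions $\omega_a(X)\in[0,1]$, $a\le N$, such that*
$$N^{-1}\sum_a\omega_a(X)\le CN^{-1/7}\quad\text{for every }X,\tag{A.5}$$
*and the following holds. Select at most three entries in a column $j$, and let $\mathsf I$ consist of their row indices and $p+j$. Let $\partial$ be a partial derivative of order between $1$ and $9$ in these entries. If $X$ and $X'$ agree elsewhere and $d=\|X-X'\|\le c_0$, then*
$$|\partial\mathcal F(X')|\le C\Big(d+\sum_{a\in\mathsf I}\omega_a(X)\Big).\tag{A.6}$$

*Proof.* We first work at a point where $Q\le2$. There $|W_{uv}|\le C$ and $\|Wu\|\le CN^{1/4}$ for $u,v\in\mathcal V$.

*Derivatives of $\mathcal X_l$.* For $z\in\operatorname{supp}\vartheta_l\setminus\mathbb R$, let $W(z)=(E_+-\beta z-\mathcal H(X))^{-1}$. With $\zeta=\kappa+\beta z=O(\kappa)$, we have $W(z)=W+\zeta W^2+\zeta^2WW(z)W$. Thus
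$$|W(z)_{ab}-W_{ab}|\le CN^{1/2}\Big(\kappa+\frac{\kappa^2}{|\operatorname{Im}z|}\Big)\le\frac{CN^{-1/7}}{|N^{2/3}\operatorname{Im}z|}.$$
By (4.2), $\partial\mathcal X_l$ is the $\vartheta_l$-integral of a fixed polynomial of degree at most $9$ in the entries $W(z)_{ab}$, $a,b\in\mathsf I$. Since $\vartheta_l$ has total mass zero, we may subtract the value of this polynomial at $W$. Therefore
$$|\partial\mathcal X_l|\le CN^{-1/7}.\tag{A.7}$$

*Derivatives of $Q$.* Write $Q=\sum_\alpha Z_\alpha^q$, where $\alpha$ is either a pair $(u,v)$ or a single vector $u$. In both cases set $u(\alpha)=u$. Define
$$b_u=\sum_{a\in\mathsf I}|W_{ue_a}|,\qquad b_{(u,v)}=b_ub_v.$$
Since $Q\le2$ and $\sum_{u\in\mathcal V}|M_{ue_a}|^q\le C$, we have $\sum_\alpha b_\alpha^q\le C$. Differentiating the resolvent gives
$$|\partial W_{uv}|\le Cb_ub_v,\qquad\|\partial Wu\|\le CN^{1/4}b_u,\qquad\text{and hence}\quad|\partial Z_\alpha|\le Cb_\alpha.\tag{A.8}$$
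The chain rule and Hölder's inequality yield
$$|\partial Q|\le C\sum_{\ell=1}^9\sum_\alpha|Z_\alpha|^{q-\ell}b_\alpha^\ell\le C.\tag{A.9}$$

*Changing the base point.* If $Q(X')>1$, then $\partial\mathcal F(X')=0$. Otherwise (A.9) shows that, for small $c_0$, the segment from $X'$ to $X$ stays in $\{Q\le2\}$. By (A.8) and Gronwall's inequality, each $b_\alpha$ changes by at most a constant factor along this segment. Consequently $|Z_\alpha(X')-Z_\alpha(X)|\le Cd\,b_\alpha(X)$. Inserting this into (A.9) gives
$$|\partial Q(X')|\le Cd+C\sum_\alpha|Z_\alpha(X)|^{q-9}\,b_{u(\alpha)}(X).$$

Each term of $\partial\mathcal F$ is a product of bounded factors, at least one of which is a derivative of $Q$ or of some $\mathcal X_l$. So (A.6) holds with
$$\omega_a=\min\Big\{1,\ N^{-1/7}+\sum_\alpha|Z_\alpha|^{q-9}|W_{u(\alpha)e_a}|\Big\}\quad\text{on }\{Q\le2\},$$
and $\omega_a=0$ elsewhere. Finally, on $\{Q\le2\}$,
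$$\sum_\alpha|Z_\alpha|^{q-9}\le CN^{18/q},\qquad N^{-1}\sum_a|W_{ue_a}|\le N^{-1/2}\|Wu\|\le CN^{-1/4}.$$
Since $18/q-1/4<-1/7$, this proves (A.5). ∎

**Lemma A.5.** *Under (3.3), $\mathbb E\mathcal F(X)-\mathbb E\mathcal F(X^G)\to0$.*

*Proof.* The function $\epsilon(y)=y^4\mathbb P(|\xi|\ge y)$ is bounded and tends to zero, and
$$\mathbb P(|x_{ij}|\ge y)\le s_*^2n^{-2}y^{-4}\,\epsilon\big(y\sqrt{n/s_*}\big).$$
Replace by zero every entry whose modulus exceeds $c_0/6$. This changes $X$ with probability $o(1)$. Integrating the tail bound and using dominated convergence, we find that the truncated entries satisfy, uniformly in $e=(i,j)$,
$$\begin{gathered}\mathbb Ex_e=o(n^{-2}),\qquad\mathbb Ex_e^2=s_e+o(n^{-2}),\qquad\mathbb E|x_e|^3\le Cn^{-3/2},\\ \mathbb Ex_e^4\le Cn^{-2}\log n,\qquad\mathbb E|x_e|^5=o(n^{-2}).\end{gathered}\tag{A.10}$$
Truncate $X^G$ in the same way; the same estimates hold. Denote the truncated laws by $\nu_e$ and $\nu_e^G$, and split $\nu_e=\nu_e^++\nu_e^-$ into its even and odd parts.

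Taylor's formula at zero, with integral remainder, represents the signed measures $\nu_e^+-\nu_e^G$ and $\nu_e^-$ as follows. For smooth $g$,
$$\int g\,d(\nu_e^+-\nu_e^G)=\sum_{\ell=2,4}\int g^{(\ell)}d\varsigma_{e,\ell},\qquad\int g\,d\nu_e^-=\sum_{\ell=1,3}\int g^{(\ell)}d\varsigma_{e,\ell}.$$
Here $\varsigma_{e,1}$ and $\varsigma_{e,2}$ are point masses at zero of size $o(n^{-2})$. The measures $\varsigma_{e,3}$ and $\varsigma_{e,4}$ come from the remainders and are supported in $[-c_0/6,c_0/6]$. By (A.10),
$$\begin{aligned}&\int d|\varsigma_{e,\ell}|\le Cn^{-2}\log n,&&\int|y|\,d|\varsigma_{e,\ell}|=o(n^{-2})&&(\ell=2,4),\\&\int d|\varsigma_{e,\ell}|\le Cn^{-3/2},&&\int|y|\,d|\varsigma_{e,\ell}|=o(n^{-3/2})&&(\ell=1,3).\end{aligned}\tag{A.11}$$

In both interpolations below, we apply (A.6) with $X$ sampled from the interpolating law. The matrix $X'$ is obtained by replacing the selected entries $x_e$ with the integration variables $y_e$. Then $d\le\sum_e(|x_e|+|y_e|)\le c_0$, and $\mathbb E|x_e|\le Cn^{-1/2}$.

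*From $\nu^G$ to $\nu^+$.* Give the entries the independent laws $(1-\theta)\nu_e^G+\theta\nu_e^+$, for $0\le\theta\le1$. By (A.5), (A.6) and (A.11),
$$\Big|\frac d{d\theta}\mathbb E\mathcal F\Big|\le\sum_{i,j}\Big[o(n^{-2})+\frac{C\log n}{n^2}\big(n^{-1/2}+\mathbb E\omega_i+\mathbb E\omega_{p+j}\big)\Big]=o(1),$$
uniformly in $\theta$.

*From $\nu^+$ to $\nu$.* For $\theta\in[-1,1]^n$, give the entries of column $j$ the independent probability laws $\nu_e^++\theta_j\nu_e^-$. Let $\varphi(\theta)$ be the resulting expectation of $\mathcal F$. It is a polynomial, and it is even in each $\theta_j$ because $\mathcal F$ is even in each column.

The derivative $\partial_{\theta_j}^\ell\varphi$ is a sum over ordered choices of $\ell$ distinct entries of column $j$, each of which is integrated against $\nu_e^-$. For $\ell=2,3$, (A.6) and (A.11) therefore give
$$\sum_j|\partial_{\theta_j}^2\varphi(\theta)|\le\frac C{n^3}\sum_{j,\ i\ne i'}\big[o(1)+\mathbb E(\omega_i+\omega_{i'}+\omega_{p+j})\big]=o(1),\qquad|\partial_{\theta_j}^3\varphi(\theta)|\le Cn^{-3/2},$$
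uniformly in $\theta$. By evenness, $\partial_{\theta_j}\varphi$ vanishes when $\theta_j=0$. Expanding it in $\theta_j$ around the point $\theta$, we obtain
$$\sum_j|\partial_{\theta_j}\varphi(\theta)|\le\sum_j|\partial_{\theta_j}^2\varphi(\theta)|+Cn^{-1/2}=o(1).$$
Integration from $(0,\dots,0)$ to $(1,\dots,1)$ completes the proof. ∎

### C. Conclusion

*Proof of Theorem III.2.* Assume (3.3). Taking $\mathcal O\equiv1$ in Lemma A.5 and using Lemma A.3 gives $\mathbb E\chi(Q(X))\to1$. So the cutoff can be removed from Lemma A.5 for every edge observable. Theorem IV.2(2) and Lemmas A.1 and A.2 then show that
$$\big(2E_+(\varpi p)^{2/3}(\sigma_i(X)-E_+)\big)_{i\le k}\quad\text{converges to the limit in (G1).}\tag{A.12}$$
Since $\sigma^2-\lambda_+=2E_+(\sigma-E_+)+(\sigma-E_+)^2$, this proves (3.4) for $r=0$.

We have also shown that $Q(X)<1$ with probability $1-o(1)$. In that case
$$\|X\|<E,\qquad\|Wu_0\|^2\le N^{1/2}.\tag{A.13}$$
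Lemmas A.3–A.5 use $p\asymp n$ but not $p\le n$. Exchanging rows and columns, we get (A.13) also for $u_0$ supported on the last $n$ coordinates.

Now let $r\ge1$, and let $R=U\Sigma V^\top$ be a singular value decomposition with $\Sigma$ of size $r\times r$. Then $\mathcal H(R)=\mathbf U\mathcal H(\Sigma)\mathbf U^\top$, where $\mathbf U=\operatorname{diag}(U,V)$. With probability $1-o(1)$, (A.13) holds for all $2r$ columns of $\mathbf U$, and $E-\sigma_k(X)\le2\kappa$. We work on this event.

Since $W\ge(2E)^{-1}$ as a quadratic form, Assumption II.2 gives
$$J:=\mathbf U^\top W\mathbf U-\mathcal H(\Sigma)^{-1}\ge\frac1{2E}-\frac1{(2+\tau)E_+}\ge c.$$
By the Woodbury identity,
$$\big\|(E-\mathcal H(Y))^{-1}-W\big\|=\|W\mathbf UJ^{-1}\mathbf U^\top W\|\le CN^{1/2}.$$
Weyl's inequalities give
$$\sigma_{r+1}(Y)\le\|X\|<E<\sigma_r(R)-\|X\|\le\sigma_r(Y).$$
Hence, for $i\le k$, the $i$-th largest eigenvalue of $(E-\mathcal H(Y))^{-1}$ is $(E-\sigma_{r+i}(Y))^{-1}$. It follows that
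$$\Big|\frac1{E-\sigma_{r+i}(Y)}-\frac1{E-\sigma_i(X)}\Big|\le CN^{1/2}.$$
The second fraction is at least $(2\kappa)^{-1}\gg N^{1/2}$. Therefore
$$|\sigma_{r+i}(Y)-\sigma_i(X)|\le C\kappa^2N^{1/2}=o(N^{-2/3}),$$
and (3.4) follows from (A.12).

Finally, suppose that $r=0$ and (3.3) fails. Choose $\delta>0$ and $y_l\to\infty$ with $\mathbb P(|\xi|\ge y_l)\ge\delta y_l^{-4}$. By (A1), (A2) and (A.2), there is $c>0$ such that at least $cn^2$ entries satisfy $s_{ij}\ge c/n$. Given $x>0$, take $n=\lfloor cy_l^2/(2x)\rfloor$. If $|\xi_{ij}|\ge y_l$ for one of those entries, then $\lambda_1\ge x_{ij}^2>x$. Thus
$$\mathbb P(\lambda_1\le x)\le\exp(-c\delta n^2y_l^{-4}),$$
which stays bounded away from one as $l\to\infty$. ∎

## Appendix B. Critical profiles and the local law

### A. Properties of critical profiles

**Lemma B.1.** *For a critical profile, the kernel of $I-F$ is spanned by $f$. If $A\cdot f=0$, there is a unique $B$ with $(I-F)B=A$ and $B\cdot f^2=0$. It satisfies $\|B\|_\infty\le C\|A\|_\infty$.*

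*Proof.* The matrix $P_{ab}=(I+F)_{ab}f_b/(2f_a)$ is stochastic, has invariant measure proportional to $f^2$, and satisfies $(P^L)_{ab}\ge c/N$. So $P^L$ contracts the oscillation of any real vector by a factor $1-c$. This proves the first claim, and shows that $\|P^j(A/f)\|_\infty\le Ce^{-cj}\|A\|_\infty$. The vector $\frac12f\sum_{j\ge0}P^j(A/f)$ solves $(I-F)B=A$. Subtract a multiple of $f$ to arrange $B\cdot f^2=0$. ∎

Given a critical profile, define for $0\le t\le1$
$$\hat f_t=\big((1-t)f^2+t\big)^{1/2},\qquad(F_t)_{ab}=\frac{(1-t)f_aF_{ab}f_b+t/N}{\hat f_{t,a}\hat f_{t,b}}.\tag{B.1}$$
Let $f_t$ and $w_t$ be the positive multiples of $\hat f_t$ and $(1-t)w+t$ that satisfy (4.1). We have $F_t\hat f_t=\hat f_t$, and $F_t\ge cF$ entrywise. So these are critical profiles with uniform constants. They join the given profile at $t=0$ to the flat one at $t=1$. Their time derivatives satisfy $|\dot F_{ab}|\le C/N$ and $\|\dot w\|_\infty\le C$. We usually omit the subscript $t$.

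### B. Integration by parts

Let $\partial_{ab}$ differentiate in $H$ in the direction $e_ae_b^\top+e_be_a^\top$. For all $a,b$, including $a=b$,
$$\mathbb E[h_{ab}Z]=F_{ab}\mathbb E[\partial_{ab}Z],\qquad\partial_{ab}G_{xy}=G_{xa}G_{by}+G_{xb}G_{ay}.$$
For an array $v=(v_{ab})$ of functions of $H$, define
$$\mathcal I(v)=\sum_{a,b}(h_{ab}v_{ab}-F_{ab}\partial_{ab}v_{ab}),\qquad\nabla_v=\sum_{a,b}F_{ab}v_{ab}\partial_{ab}.$$
Then
$$\mathbb E[\mathcal I(v)Z]=\mathbb E[\nabla_vZ].\tag{B.2}$$

For $z\in\mathcal D$ we have $\|G(z)\|\le CN^{2/3+\varepsilon}$. All the quantities estimated below therefore have moments bounded by powers of $N$, and estimates with $\prec$ pass to expectations.

**Lemma B.2.** *Let $Z$ and $v_{ab}$ be polynomials of bounded degree, with coefficients at most $N^C$, in entries of resolvents at points of $\mathcal D$. Let $\chi(H)\in[0,1]$ be $N^C$-Lipschitz, and let $\alpha\ge N^{-C}$. Suppose that on $\{\chi>0\}$,*
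$$|Z-\mathcal I(v)|+|\nabla_v\chi|\prec\alpha,\qquad|\nabla_vZ|+|\nabla_v\bar Z|\prec\alpha^2.$$
*Then $\chi Z\prec\alpha$.*

*Proof.* In $\mathbb E|\chi Z|^{2\ell}$, write one factor $Z$ as $(Z-\mathcal I(v))+\mathcal I(v)$ and apply (B.2). This gives
$$\mathbb E|\chi Z|^{2\ell}\le C_\ell\,\mathbb E\mathbf 1_{\chi>0}\Big[\big(|Z-\mathcal I(v)|+|\nabla_v\chi|\big)|\chi Z|^{2\ell-1}+\big(|\nabla_vZ|+|\nabla_v\bar Z|\big)|\chi Z|^{2\ell-2}\Big].$$
By Young's inequality, $\mathbb E|\chi Z|^{2\ell}\le N\alpha^{2\ell}$ for every fixed $\ell$ and large $N$. Now use Markov's inequality. ∎

Since $\overline{G(z)}=G(\bar z)$, our bounds on $\nabla_vZ$ always hold for $\nabla_v\bar Z$ by the same calculation.

We use three choices of $v$. Write $\gamma_a=G_{aa}-1$, and recall that $G$ is symmetric. The relation $HG=(D-zw)G-I$ gives
$$\sum_b(h_{ab}-F_{ab}\partial_{ab})G_{by}=G_{ay}-\delta_{ay}-\big(zw_a+(F\gamma)_a\big)G_{ay}-\sum_bF_{ab}G_{ab}G_{by}.\tag{B.3}$$
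The left side is $\mathcal I(v)$ for $v_{a'b}=\delta_{a'a}G_{by}$.

For a deterministic vector $B$, set $A=(I-F)B$ and $T_{ab}=B_aF_{ab}$. Take $y=a$ in (B.3), multiply by $B_a$, and sum. For $v_{ab}=B_aG_{ab}$ we obtain
$$\mathcal I(v)=A\cdot\gamma-z\sum_aB_aw_aG_{aa}-\sum_{a,b}T_{ab}\big(\gamma_a\gamma_b+G_{ab}^2\big).\tag{B.4}$$

Finally, let a tilde denote evaluation at a second point $\tilde z$, and put $P_a=\tilde G_{xa}G_{ay}$. For $v_{ab}=B_a\tilde G_{xa}G_{by}$, (B.3) and the product rule give
$$\mathcal I(v)=A\cdot P-B_y\tilde G_{xy}-z\sum_aB_aw_aP_a-\sum_{a,b}T_{ab}\Big[P_a\gamma_b+\tilde\gamma_aP_b+\tilde G_{xa}(G_{ab}+\tilde G_{ab})G_{by}\Big].\tag{B.5}$$

### C. The local law

*Proof of Theorem IV.2(1).* Fix $z\in\mathcal D$, and let $\Lambda=\max_{a,b}|G_{ab}-\delta_{ab}|$. We first show that, uniformly along the path (B.1),
$$\Lambda\notin[\Psi/2,\Psi]\quad\text{with high probability.}\tag{B.6}$$
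Put $\psi=N^{-\varepsilon/2}\Psi$ and $\chi=\min\{1,(2-\Lambda/\Psi)_+\}$. Note that $|z|\le\psi^2$. On $\{\chi>0\}$, the Ward identity $\operatorname{Im}G_{aa}=\operatorname{Im}z\sum_bw_b|G_{ab}|^2$ gives
$$N^{-1}\sum_b|G_{ab}|^2\le C\psi^2.\tag{B.7}$$
Also, almost everywhere, $|\nabla_v\chi|\le\Psi^{-1}\max_{i,j}(|\nabla_vG_{ij}|+|\nabla_v\bar G_{ij}|)$.

First take $v$ as in (B.3), with $Z=G_{ay}-\delta_{ay}-\delta_{ay}(F\gamma)_a$. On $\{\chi>0\}$ we have $Z-\mathcal I(v)=O(\Psi^2)$, and by (B.7),
$$\nabla_vG_{ij}=\sum_bF_{ab}G_{by}(G_{ia}G_{bj}+G_{ib}G_{aj})=O(\psi^2).$$
Lemma B.2 with $\alpha=\psi$ yields
$$\chi\max_{a\ne y}|G_{ay}|+\chi\|(I-F)\gamma\|_\infty\prec\psi.\tag{B.8}$$

Next take $B=-f/N$ in (B.4), so that $A=0$, and let $Z=N^{-1}\sum_af_a\gamma_a(F\gamma)_a$. On $\{\chi>0\}$, (B.7) and the Cauchy–Schwarz inequality give
$$Z-\mathcal I(v)=O(\psi^2),\qquad\nabla_vG_{ij}=O(\psi^3),\qquad\nabla_vZ=O(\Psi\psi^3).$$
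Hence $\chi Z\prec\psi\Psi$.

On $\{\Lambda\le\Psi\}$, (B.8) and Lemma B.1 imply that $\gamma=\theta f+O_\prec(\psi)$ for a scalar $\theta=O_\prec(\Psi)$. By (4.1), $Z=\theta^2+O_\prec(\psi\Psi)$. So on this event $\theta$, and therefore $\Lambda$, is $O_\prec(\sqrt{\psi\Psi})=O_\prec(N^{-\varepsilon/4}\Psi)$. This proves (B.6).

Now realize all the matrices $H_t$ by multiplying one array of standard Gaussians by the appropriate standard deviations. With high probability these Gaussians are bounded by $N$. The resolvent identity then gives $|\Lambda_t-\Lambda_{t'}|\le CN^3|t-t'|^{1/2}$.

At $t=1$ we have $G=(2-z-H^{\rm GOE})^{-1}$. By (G2), with complex conjugation if needed, $\Lambda_1\prec N^{-\varepsilon}\Psi$. Apply (B.6) simultaneously at all points of a grid of mesh $N^{-8}$ in $[0,1]$. Between neighboring grid points $\Lambda_t$ changes by $O(N^{-1})$, so it cannot cross $[\Psi/2,\Psi]$. Hence $\Lambda_0\le\Psi$ with high probability. ∎

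## Appendix C. Proof of Theorem IV.2(2)

Part 1 applies to every profile on the path (B.1). For $z\in\mathcal D$ it gives, with high probability,
$$|\gamma_a|\le\Psi,\qquad\sum_a|G_{xa}|\le CN\Psi,\qquad\sum_a|G_{xa}|^2\le CN\Psi^2.\tag{C.1}$$
We also use $|z|\le\Psi^2$ and $N\Psi^3\ge1$.

### A. Cancellation orthogonal to the Perron vector

Orthogonality to $f$ improves the bounds that follow from (C.1) by a factor $\Psi^{1/2}$.

**Lemma C.1.** *Let $A$ be deterministic, with $\|A\|_\infty\le C$ and $A\cdot f=0$. For $z,\tilde z\in\mathcal D$,*
$$A\cdot\gamma\prec N\Psi^{3/2},\qquad\sum_aA_a\tilde G_{xa}G_{ay}\prec N\Psi^{5/2}.$$

*Proof.* Take $B$ from Lemma B.1. We apply Lemma B.2 twice, with $\chi=1$.

For $Z=A\cdot\gamma$, use (B.4). By (C.1), $Z-\mathcal I(v)\prec N\Psi^2$ and $\partial_{ab}Z\prec N\Psi^2$. Since $\sum_{a,b}F_{ab}|v_{ab}|\prec N\Psi$, we get $\nabla_vZ\prec N^2\Psi^3$. This proves the first bound.

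For $Z=A\cdot P$, use (B.5). By (C.1) and the Cauchy–Schwarz inequality,
$$Z-\mathcal I(v)\prec N\Psi^3,\qquad\partial_{ab}Z\prec N\Psi^2\big(|\tilde G_{xa}|+|\tilde G_{xb}|+|G_{ay}|+|G_{by}|\big).$$
Multiplying the last bound by $F_{ab}|v_{ab}|\le CN^{-1}|\tilde G_{xa}||G_{by}|$ and summing gives $\nabla_vZ\prec N^2\Psi^5$. This proves the second bound. ∎

Call a deterministic real matrix $T$ *null* if $|T_{ab}|\le C/N$ and $f^\top Tf=0$. The transpose of a null matrix is null. Every null matrix can be written as
$$T=U+V^\top,\qquad Uf=Vf=0,\qquad|U_{ab}|+|V_{ab}|\le C/N,\tag{C.2}$$
by taking $V^\top=Tff^\top/\|f\|_2^2$. Set
$$\Delta=N\Psi^{7/2}=N^{-1/6+7\varepsilon}.$$

**Lemma C.2.** *If $T$ is null, then*
$$\Big|\sum_{a,b}T_{ab}\gamma_a\gamma_b\Big|+\Big|\sum_{a,b}T_{ab}G_{ab}G_{ab}\Big|\prec\frac\Delta\Psi,\qquad\Big|\sum_{a,b}T_{ab}G_{xa}G_{ay}\gamma_b\Big|+\Big|\sum_{a,b}T_{ab}G_{xa}G_{ab}G_{by}\Big|\prec\Delta.$$
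*Each factor may be evaluated at its own point of $\mathcal D$.*

*Proof.* Use (C.2). For the part $U$, sum first over $b$, applying Lemma C.1 with $A_b=NU_{ab}$. Then sum over $a$ using (C.1). For the part $V^\top$, exchange the roles of $a$ and $b$. ∎

### B. The derivative along the path

By (4.2), the differential of $\mathcal X_l$ as a function of $D$, $H$ and $w$ is
$$d\mathcal X_l=\int\operatorname{Tr}\big[G(z)(dD-dH-z\,dw)\big]\,\vartheta_l(dz).\tag{C.3}$$
For the term with $dw$, we used $K(K-z)^{-1}=I+z(K-z)^{-1}$ and $\int\vartheta_l(dz)=0$. In particular,
$$\partial_{ab}\mathcal X_l=-2\int G_{ab}\,\vartheta_l(dz),\qquad\partial_{ab}^2\mathcal X_l=-2\int(G_{aa}G_{bb}+G_{ab}^2)\,\vartheta_l(dz).\tag{C.4}$$
Every integrand below is bounded by $N^C|\operatorname{Im}z|^{-C}$ in each spectral variable. By (4.2), the region outside $\mathcal D$ contributes less than any power of $N^{-1}$. It is therefore enough to estimate the integrands on $\mathcal D$.

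**Lemma C.3.** *Let $\Theta$ be a partial derivative of $\Phi$, evaluated at $(\mathcal X_1,\dots,\mathcal X_k)$. Let $B$ be real and deterministic, with $\|B\|_\infty\le C$ and $B\cdot f^2=0$, and put $A=(I-F)B$. For $z,\tilde z\in\mathcal D$,*
$$\mathbb E\Big[\Theta\Big(\sum_aA_a\tilde G_{xa}G_{ax}-B_x\Big)\Big]\prec\Delta,\tag{C.5}$$
$$\mathbb E\big[\Theta\,\gamma_x\,(A\cdot\gamma-z\,B\cdot w)\big]\prec\Delta.\tag{C.6}$$

*Proof.* The matrix $T_{ab}=B_aF_{ab}$ is null, since $f^\top Tf=B\cdot f^2=0$.

Take $y=x$ in (B.5). By Lemma C.2, the expression in parentheses in (C.5) equals
$$\mathcal I(v)+O_\prec(\Psi+N\Psi^4+\Delta)=\mathcal I(v)+O_\prec(\Delta).$$
By (C.4), $\nabla_v\Theta$ is a combination, with bounded coefficients, of integrals over $z'$ of $\sum_{a,b}T_{ab}\tilde G_{xa}G_{ab}(z')G_{bx}$. It is $O_\prec(\Delta)$ by Lemma C.2. Now (B.2) gives (C.5).

For (C.6), take $v$ as in (B.4). Lemma C.2 gives
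$$\gamma_x(A\cdot\gamma-z\,B\cdot w)=\gamma_x\mathcal I(v)+O_\prec(\Delta),\qquad\nabla_v\Theta\prec\Delta/\Psi,$$
and
$$\nabla_v\gamma_x=2\sum_{a,b}T_{ab}G_{xa}G_{ab}G_{bx}\prec\Delta.$$
Thus $\nabla_v(\Theta\gamma_x)\prec\Delta$, and (B.2) applies again. ∎

*Proof of Theorem IV.2(2).* For $0<t<1$, the change in the variances contributes $\frac14\sum_{a,b}\dot F_{ab}\mathbb E\partial_{ab}^2\mathcal O$ to the derivative of $\mathbb E\mathcal O(K_t)$. The contributions of $\dot D=\operatorname{diag}(\dot F\mathbf 1)$ and $\dot w$ are given by (C.3).

Substitute $G_{aa}=1+\gamma_a$. The terms linear in $\gamma$ that come from $\dot F$ and from $\dot D$ cancel. Deterministic terms that are affine in $z$ integrate to zero by (4.2). Writing $\Phi_l$ and $\Phi_{ll'}$ for the partial derivatives of $\Phi$, we are left with
$$\begin{aligned}\frac d{dt}\mathbb E\mathcal O(K_t)={}&\sum_{l,l'}\iint\mathbb E\Big[\Phi_{ll'}\sum_{a,b}\dot F_{ab}\tilde G_{ab}G_{ab}\Big]\vartheta_l(dz)\vartheta_{l'}(d\tilde z)\\&-\sum_l\int\mathbb E\Big[\Phi_l\Big(\frac12\sum_{a,b}\dot F_{ab}\big(G_{ab}^2+\gamma_a\gamma_b\big)+z\,\dot w\cdot\gamma\Big)\Big]\vartheta_l(dz).\end{aligned}\tag{C.7}$$

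Differentiating $Ff=f$ and (4.1) gives
$$\dot Ff=(I-F)\dot f,\qquad\dot f\cdot f^2=0,\qquad\dot f\cdot w+f\cdot\dot w=0.\tag{C.8}$$
The first identity shows that $\dot F$ is null. Since $\dot F$ is symmetric, averaging (C.2) with its transpose gives $\dot F=U+U^\top$ with $Uf=0$ and $|U_{ab}|\le C/N$. For each index $x$, let $A^x_a=NU_{xa}$, and let $B^x$ be the corresponding solution from Lemma B.1.

We have
$$\sum_{a,b}\dot F_{ab}\tilde G_{ab}G_{ab}=\frac2N\sum_x\sum_aA_a^x\tilde G_{xa}G_{ax}.$$
By (C.5), replacing this sum inside the expectations by $2N^{-1}\sum_xB_x^x$ costs $O_\prec(\Delta)$. The replacement does not depend on $z$ or $\tilde z$, so its integral vanishes. This disposes of the first line of (C.7) and, with $\tilde z=z$, of the term $G_{ab}^2$ in the second line.

Similarly, $\frac12\sum_{a,b}\dot F_{ab}\gamma_a\gamma_b=N^{-1}\sum_x\gamma_x(A^x\cdot\gamma)$. By (C.6), we may replace this by $z\,g\cdot\gamma$ at the same cost, where $g_x=N^{-1}B^x\cdot w=O(1)$. Therefore
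$$\frac d{dt}\mathbb E\mathcal O(K_t)=-\sum_l\int z\,\mathbb E\big[\Phi_l\,(g+\dot w)\cdot\gamma\big]\,\vartheta_l(dz)+O_\prec(\Delta).\tag{C.9}$$

It remains to check that $g+\dot w$ is orthogonal to $f$. The vector $b=N^{-1}\sum_xf_xB^x$ satisfies
$$(I-F)b=U^\top f=\dot Ff,\qquad b\cdot f^2=0.$$
By (C.8) and the uniqueness in Lemma B.1, $b=\dot f$. Hence
$$(g+\dot w)\cdot f=\dot f\cdot w+\dot w\cdot f=0.$$
Lemma C.1 now bounds the integrand in (C.9) by $O_\prec(\Psi^2\cdot N\Psi^{3/2})=O_\prec(\Delta)$. Integrating over $t\in[0,1]$ gives
$$\mathbb E\mathcal O(K)-\mathbb E\mathcal O(2-H^{\rm GOE})\prec N^{-1/6+7\varepsilon}.$$
Since $1/6-7\varepsilon>1/11$, the theorem follows. ∎
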